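\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{innercustom}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustom{#1}\innercustom}{\endinnercustom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lip}{\mathsf{lip}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\m}{\mathfrak{m}}

\title{A short proof of the convergence in area of the heat flow on spaces with lower Ricci bounds}
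\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cucinotta proved that, on a proper $\RCD(K,\infty)$ space, the heat flow of a bounded $\BV$ function converges in area to its initial datum. We deduce this theorem in a few lines from the Bakry--\'Emery estimate, by comparing total masses. The proof involves no product space, tensorization, coarea formula or dual representation of the area. It also covers unbounded functions and Borel sets, and it identifies the area density up to an error that vanishes in $\sL^1$. We then recover the area formula and the relaxation theorem, again without tensorization or coarea.
\end{abstract}

\tableofcontents

\section*{Introduction}

In Euclidean space, mollification approximates a function of bounded variation together with the area of its graph. On an $\RCD(K,\infty)$ space, that is, a Riemannian-like metric measure space with Ricci curvature at least $K$ in a synthetic sense, the natural substitute for mollification is the heat flow $P_t$. The central result of Cucinotta's paper \cite[Theorem 1]{Cuc} is that the heat flow also approximates the area. The theorems of that paper on the area formula, on relaxation and on area minimizers all build on it. The purpose of this note is to give a simpler proof.

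Let $(\X,\sd,\m)$ be a metric measure space and let $u$ be a function of bounded variation. We write $|Du|=|\nabla u|\,\m+|D^su|$ for the Lebesgue decomposition of its total variation. The area of $u$ over a Borel set $E$ is
\[
\A(u,E):=\int_E\sqrt{1+|\nabla u|^2}\,d\m+|D^su|(E).
\]
The heat flow acting on measures is denoted by $\bar P_t$.

\begin{customthm}{1}\label{T1}
Suppose that $(\X,\sd,\m)$ is a proper $\RCD(K,\infty)$ space and that $u\in\BV(\X)$. Let $h_t$ be the density of $\bar P_t|D^su|$ with respect to $\m$. Then
\[
\lim_{t\to0}\int_\X\Big|\sqrt{1+|\nabla P_tu|^2}-\sqrt{1+|\nabla u|^2}-h_t\Big|\,d\m=0.
\]
Consequently, whenever $E\subset\X$ is a Borel set with $\m(E)<+\infty$ and $|D^su|(\partial E)=0$,
\[
\lim_{t\to0}\A(P_tu,E)=\A(u,E).
\]
\end{customthm}

For bounded $u$ and bounded open $E$, the last assertion is \cite[Theorem 1]{Cuc}. It does not follow from the convergence of the total variations alone. For instance, the functions $x+\sin(2\pi jx)/(2\pi j)$ on $(0,1)$ converge to $x$ and have the same total variation as $x$, but their areas do not converge to its area (see \cite{RS}).

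The proof in \cite{Cuc}, which is the only earlier one we know, treats two inequalities separately. The lower bound is obtained from perimeters of hypographs in $\X\times\R$. It needs two partial forms of the area formula \cite[Propositions 2.2 and 2.3]{Cuc}, adapted from \cite{APS}. These rest on the tensorization of the Cheeger energy, the coarea formula and a dual representation of the area. The upper bound combines the dual representation with the Bakry--\'Emery estimate $|DP_tu|\le e^{-Kt}\bar P_t|Du|$ of \cite{Sav,GH}.

Of these tools we keep only the Bakry--\'Emery estimate. Its two sides have asymptotically the same mass, so it is asymptotically an \emph{equality}:
\[
|\nabla P_tu|=|\nabla u|+h_t+o(1)\qquad\text{in }\sL^1(\X).
\]
The term $h_t$ concentrates on sets of small measure, where the bounded difference between $\sqrt{1+s^2}$ and $s$ is negligible. This gives both bounds at once.

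The separate treatment of the two parts of $|Du|$ under the heat flow is taken from the upper bound in \cite{Cuc}. The comparison of masses is the idea behind Scheff\'e's lemma. When $|D^su|=0$, Gigli and Han had already deduced a strong $\sL^1$ approximation of $|\nabla u|$ from the same estimate \cite[Remark 3.5]{GH}. The link between convergence in area and convergence in measure of derivatives goes back to the classical theory of convergence in length, see for instance \cite{AR}.

One may ask whether the tools we avoid are needed anyway for the two main consequences of Theorem \ref{T1}, namely \cite[Theorems 2 and 3]{Cuc}. We show that tensorization and coarea can be dropped there as well. The first consequence is the area formula. It was studied on metric measure spaces in \cite{APS} and proved for finite dimensional $\RCD$ spaces in \cite{ABP}. Here $\sP$ is the perimeter and $\Hyp(u):=\{(x,s):s\le u(x)\}$.

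\begin{customthm}{2}\label{T2}
Let $\Omega$ be a bounded open subset of a proper $\RCD(K,\infty)$ space. A function $u\in\sL^1(\Omega)$ belongs to $\BV(\Omega)$ exactly when $\sP(\Hyp(u),\Omega\times\R)$ is finite, and then
\[
\sP(\Hyp(u),E\times\R)=\A(u,E)\qquad\text{for all Borel sets }E\subset\Omega.
\]
If $u:B_{2r}(x)\to\R$ is only measurable and $\sP(\Hyp(u),B_{2r}(x)\times\R)$ is finite, then $u\in\BV(B_r(x))$, so the formula applies with $\Omega=B_r(x)$.
\end{customthm}

The second consequence concerns the relaxed area of $u$ on a bounded open set $E$,
\[
\tilde\A(u,E):=\inf\Big\{\liminf_{n}\int_E\sqrt{1+\lip(f_n)^2}\,d\m\ :\ f_n\in\Lip_{loc}(E),\ f_n\to u\text{ in }\sL^1(E)\Big\}.
\]
Without a curvature bound, $\tilde\A$ can be strictly larger than $\A$, see \cite{HKLL}.

\begin{customthm}{3}\label{T3}
Let $\Omega$ be a bounded open subset of a proper $\RCD(K,\infty)$ space. Then $\tilde\A(u,E)=\A(u,E)$ for all $u\in\BV(\Omega)$ and all open sets $E\subset\Omega$.
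\end{customthm}

Section \ref{S1} collects standard facts and Section \ref{S2} proves Theorem \ref{T1}. Section \ref{S3}, which plays no role in that proof, deals with Theorems \ref{T2} and \ref{T3}. We do not revisit the results of \cite{Cuc} on area minimizers.

\section{Preliminaries}\label{S1}

Throughout, $(\X,\sd)$ is a proper metric space and $\m$ is a Borel measure with full support that is finite on bounded sets. We write $\|\cdot\|_1$ for the norm of $\sL^1(\X)$. The symbols $\Lip$, $\Lip_{loc}$ and $\Lip_c$ stand for Lipschitz, locally Lipschitz and compactly supported Lipschitz functions. We set
\[
\lip(f)(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sd(x,y)},
\]
with value $0$ at isolated points. Weak convergence $\mu_n\rightharpoonup\mu$ of finite measures is tested against bounded continuous functions.

\begin{definition}[\cite{Mir,ADM}]\label{D:BV}
For open sets $U\subset\Omega\subset\X$ and $u\in\sL^1(\Omega)$, put
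\[
|Du|(U):=\inf\Big\{\liminf_n\int_U\lip(f_n)\,d\m\ :\ f_n\in\Lip_{loc}(U),\ f_n\to u\text{ in }\sL^1(U)\Big\}.
\]
We write $u\in\BV(\Omega)$ if $|Du|(\Omega)<+\infty$. The perimeter $\sP(S,U)$ of a measurable set $S$ is given by the same formula, with $f_n\to1_S$ in $\sL^1_{loc}(U)$.
\end{definition}

Both set functions extend to Borel measures \cite{Mir,ADM}. These are the measures used in \cite{Cuc}. The definitions there are written with $\Lip(U)$, but on irregular open sets $\Lip_{loc}(U)$ is needed to obtain a measure, and we use it for $\tilde\A$ too. By a diagonal argument, $|Du|(U)$ and $\tilde\A(u,U)$ are lower semicontinuous with respect to convergence of $u$ in $\sL^1(U)$.

Every $u\in\BV(\X)$ admits a sequence
\begin{equation}\label{E:opt}
v_n\in\Lip_c(\X),\qquad \|v_n-u\|_1\to0,\qquad \lip(v_n)\,\m\rightharpoonup|Du|.
\end{equation}
To see this, take $f_n$ realizing $|Du|(\X)$ and open balls $B_n$ with $\int_{\X\setminus B_n}|f_n|\,d\m\to0$. Multiply $f_n$ by a compactly supported $1$-Lipschitz cut-off equal to $1$ on $B_n$. The products $v_n$ converge to $u$ in $\sL^1(\X)$ and satisfy $\limsup_n\|\lip(v_n)\|_1\le|Du|(\X)$. By definition, $\liminf_n\int_U\lip(v_n)\,d\m\ge|Du|(U)$ for every open $U$, so the portmanteau theorem gives \eqref{E:opt}.

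\subsection{Properties of the heat flow on \texorpdfstring{$\RCD$}{RCD} spaces}

We refer to \cite{AGS,AGMR} for the definition of $\RCD(K,\infty)$ spaces. For Theorem \ref{T1} we need only the following standard properties. The first two come from \cite{AGS,AGMR} and the third is the Bakry--\'Emery estimate of \cite{Sav}. See also the summary in \cite[Section 2.2]{GH}.

\begin{itemize}
\item[(H1)] For $t>0$ we have $P_tf(x)=\int_\X f(y)p_t(x,y)\,d\m(y)$, where $p_t$ is symmetric and each $p_t(x,\cdot)$ is a probability density. As $t\to0$, $P_tf\to f$ in $\sL^1(\X)$ if $f\in\sL^1(\X)$, and at every point if $f$ is bounded and continuous.
\item[(H2)] If $f$ is Borel and $|f|\le1$, then $P_tf$ is Lipschitz, with a constant depending only on $K$ and $t$.
\item[(H3)] If $f$ is Lipschitz with bounded support, then $\lip(P_tf)\le e^{-Kt}P_t(\lip(f))$.
\end{itemize}

For a finite Borel measure $\mu$, set $\bar P_t\mu(B):=\int_\X P_t1_B\,d\mu$. By (H1) and dominated convergence, $\bar P_t(f\m)=(P_tf)\m$ for $0\le f\in\sL^1(\X)$, and
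\begin{equation}\label{E:dual}
\bar P_t\mu\ll\m,\qquad \bar P_t\mu(\X)=\mu(\X),\qquad \bar P_t\mu\rightharpoonup\mu\ \text{ as }t\to0.
\end{equation}
The $\BV$ form of (H3) is due to Gigli and Han \cite[Remark 3.5]{GH}. It is quoted in \cite{Cuc}, and we include its short proof.

\begin{proposition}\label{P:BE}
On a proper $\RCD(K,\infty)$ space, if $u\in\BV(\X)$ and $t>0$, then $P_tu\in\BV(\X)$ and $|DP_tu|\le e^{-Kt}\bar P_t|Du|$.
\end{proposition}

\begin{proof}
With $v_n$ as in \eqref{E:opt}, the Lipschitz functions $P_tv_n$ converge to $P_tu$ in $\sL^1(\X)$. For $U$ open, (H3), the symmetry of $p_t$ and the continuity of $P_t1_U$ give
\[
|DP_tu|(U)\le\liminf_n\int_U\lip(P_tv_n)\,d\m\le e^{-Kt}\lim_n\int_\X P_t1_U\,\lip(v_n)\,d\m=e^{-Kt}\bar P_t|Du|(U).
\]
Outer regularity extends the inequality to Borel sets.
\end{proof}

\section{Heat flow approximation of the area}\label{S2}

Let $\varphi(s):=\sqrt{1+s^2}$ for $s\ge0$. This function is increasing and $1$-Lipschitz, and $s\le\varphi(s)\le s+1$. Hence $0\le\varphi(a)+b-\varphi(a+b)\le\min\{b,1\}$ for $a,b\ge0$. Since also $|\varphi(c)-\varphi(a+b)|\le|c-a-b|$, we get
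\begin{equation}\label{E:elem}
|\varphi(c)-\varphi(a)-b|\le|c-a-b|+\min\{b,1\}\qquad\text{for all }a,b,c\ge0.
\end{equation}
We can now prove the main theorem, which we restate.

\begin{customthm}{1}
Suppose that $(\X,\sd,\m)$ is a proper $\RCD(K,\infty)$ space and that $u\in\BV(\X)$. Let $h_t$ be the density of $\bar P_t|D^su|$ with respect to $\m$. Then
\begin{equation}\label{E:main}
\lim_{t\to0}\big\|\varphi(|\nabla P_tu|)-\varphi(|\nabla u|)-h_t\big\|_1=0.
\end{equation}
Consequently, $\A(P_tu,E)\to\A(u,E)$ as $t\to0$ whenever $E\subset\X$ is a Borel set with $\m(E)<+\infty$ and $|D^su|(\partial E)=0$.
\end{customthm}

\begin{proof}
Write $g:=|\nabla u|$, $g_t:=|\nabla P_tu|$ and $\sigma:=|D^su|$. By \eqref{E:elem}, the norm in \eqref{E:main} is at most
\[
\|g_t-g-h_t\|_1+\|\min\{h_t,1\}\|_1.
\]
We show that both terms tend to $0$.

By Proposition \ref{P:BE} and \eqref{E:dual}, we have $|DP_tu|=g_t\m$ and $g_t\le e^{-Kt}(P_tg+h_t)$. Therefore
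\[
\|e^{-Kt}(P_tg+h_t)-g_t\|_1=e^{-Kt}|Du|(\X)-|DP_tu|(\X).
\]
This non-negative quantity tends to $0$, because $P_tu\to u$ in $\sL^1(\X)$ and the total variation is lower semicontinuous. Since $P_tg\to g$ in $\sL^1(\X)$ and $\|h_t\|_1=\sigma(\X)$, it follows that $\|g_t-g-h_t\|_1\to0$.

Next, fix $\varepsilon>0$. As $\sigma\perp\m$ and $\m$ is outer regular, there is an open set $U$ with $\m(U)<\varepsilon$ and $\sigma(\X\setminus U)=0$. The set $\X\setminus U$ is closed and $\bar P_t\sigma\rightharpoonup\sigma$, so
\[
\limsup_{t\to0}\|\min\{h_t,1\}\|_1\le\m(U)+\limsup_{t\to0}\bar P_t\sigma(\X\setminus U)\le\m(U)+\sigma(\X\setminus U)<\varepsilon.
\]
This proves \eqref{E:main}.

Finally, integrating over $E$ gives $\A(P_tu,E)=\int_E\varphi(g)\,d\m+\bar P_t\sigma(E)+o(1)$. Since $\sigma(\partial E)=0$, the portmanteau theorem yields $\bar P_t\sigma(E)\to\sigma(E)$.
\end{proof}

\begin{remark}
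Since $\min\{|g_t-g|,1\}\le|g_t-g-h_t|+\min\{h_t,1\}$, the proof also shows that $|\nabla P_tu|\to|\nabla u|$ in $\m$-measure.
\end{remark}

\begin{remark}
Properness was used only to obtain \eqref{E:opt}, and bounded supports would do in place of compact ones. Such a sequence exists on every complete separable metric space whose measure is finite on bounded sets, by \cite{DM} (see also \cite{APSh}). With this additional input, the same proof gives Theorem \ref{T1} on every $\RCD(K,\infty)$ space.
\end{remark}

\section{Applications: relaxation and the area formula}\label{S3}

We prove Theorem \ref{T3} first and deduce Theorem \ref{T2} from it. The relaxed area is defined through $\lip$, so we start by expressing the heat flow approximation in those terms.

\begin{lemma}\label{L:approx}
Let $(\X,\sd,\m)$ be a proper $\RCD(K,\infty)$ space. For every $u\in\BV(\X)$ there are functions $f_t\in\Lip(\X)$ and $0\le\rho_t\in\sL^1(\X)$, $t>0$, such that $\lip(f_t)\le|\nabla u|+\rho_t$ almost everywhere and, as $t\to0$,
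\[
\|f_t-u\|_1\to0,\qquad\rho_t\m\rightharpoonup|D^su|.
\]
\end{lemma}

\begin{proof}
Let $g$ and $h_t$ be as in Section \ref{S2}, and let $v_n$ be as in \eqref{E:opt}. For fixed $t$,
\[
\|P_t(\lip(v_n))-P_tg-h_t\|_1=\sup_{|\psi|\le1}\Big|\int_\X P_t\psi\,\lip(v_n)\,d\m-\int_\X P_t\psi\,d|Du|\Big|,
\]
where $\psi$ ranges over Borel functions. Weak convergence of measures is uniform on uniformly bounded, equi-Lipschitz families of test functions \cite[Theorem 11.3.3]{Dud}. By (H2), the supremum therefore tends to $0$ as $n\to\infty$. Choose $n=n(t)$ so that both the supremum and $\|v_n-u\|_1$ are smaller than $t$, and set
\[
f_t:=P_tv_n,\qquad\rho_t:=h_t+\big|e^{-Kt}P_t(\lip(v_n))-g-h_t\big|.
\]
Then $\lip(f_t)\le g+\rho_t$ by (H3). Moreover $\|f_t-u\|_1\to0$ and $\|\rho_t-h_t\|_1\to0$ by (H1), and $h_t\m\rightharpoonup|D^su|$ by \eqref{E:dual}.
\end{proof}

In the next proof, the lower bound is the classical duality argument for convex functions of measures \cite{GS}, also used in \cite{APS,Cuc}. The upper bound is a gluing of Meyers--Serrin type.

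\begin{customthm}{3}
Let $\Omega$ be a bounded open subset of a proper $\RCD(K,\infty)$ space. Then $\tilde\A(u,E)=\A(u,E)$ for all $u\in\BV(\Omega)$ and all open sets $E\subset\Omega$.
\end{customthm}

\begin{proof}
Let $f_n\in\Lip_{loc}(E)$ converge to $u$ in $\sL^1(E)$, and let $\alpha:E\to[0,\pi/2]$ be continuous. The sets $\{\sin\alpha>s\}$ are open, so Definition \ref{D:BV} and Fatou's lemma give
\[
\int_E\sin\alpha\,d|Du|=\int_0^1|Du|(\{\sin\alpha>s\})\,ds\le\liminf_n\int_E\lip(f_n)\sin\alpha\,d\m.
\]
As $\cos\alpha+\lip(f_n)\sin\alpha\le\varphi(\lip(f_n))$, we obtain
\[
\int_E\cos\alpha\,d\m+\int_E\sin\alpha\,d|Du|\le\tilde\A(u,E).
\]
By density of continuous functions in $\sL^1(E,\m+|Du|)$, this holds for every Borel $\alpha:E\to[0,\pi/2]$. Take $\alpha=\pi/2$ on an $\m$-null Borel set carrying $|D^su|$, and $\alpha=\arctan|\nabla u|$ elsewhere. The left-hand side becomes $\A(u,E)$.

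For the opposite inequality, fix $\varepsilon>0$ and a locally finite partition of unity $(\eta_j)_{j\ge1}\subset\Lip_c(E)$ of $E$. Let $\chi_j\in\Lip_c(E)$ be equal to $1$ near $\supp(\eta_j)$. Multiplying an approximating sequence for $u$ by $\chi_j$ shows that $\chi_ju\in\BV(\X)$. By Definition \ref{D:BV}, $|D(\chi_ju)|=|Du|$ near $\supp(\eta_j)$. Lemma \ref{L:approx}, applied to $\chi_ju$, thus provides $f_j\in\Lip(\X)$ and $\rho_j\ge0$ such that $\lip(f_j)\le|\nabla u|+\rho_j$ almost everywhere on $\supp(\eta_j)$ and
\[
\int_E(\eta_j+\lip(\eta_j))|f_j-u|\,d\m\le2^{-j}\varepsilon,\qquad
\int_E\eta_j\rho_j\,d\m\le\int_E\eta_j\,d|D^su|+2^{-j}\varepsilon.
\]
The function $f:=\sum_j\eta_jf_j\in\Lip_{loc}(E)$ satisfies $\|f-u\|_{\sL^1(E)}\le\varepsilon$. For every constant $c$ we have $f-c=\sum_j\eta_j(f_j-c)$. Applying the Leibniz inequality at a point $x$ with $c=u(x)$, we find
\[
\lip(f)\le|\nabla u|+\sum_j\big(\eta_j\rho_j+\lip(\eta_j)|f_j-u|\big)\qquad\text{almost everywhere in }E.
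\]
Since $\varphi$ is increasing and $1$-Lipschitz, $\int_E\varphi(\lip(f))\,d\m\le\A(u,E)+2\varepsilon$. Letting $\varepsilon\to0$ concludes the proof.
\end{proof}

We now equip $\X\times\R$ with the product measure and the distance $\sqrt{\sd(x,y)^2+|s-s'|^2}$. The following pointwise identity takes the place of tensorization. If $f$ is locally Lipschitz, $c\in\R$ and $G(y,s):=f(y)+cs$, then
\begin{equation}\label{E:pyth}
\lip(G)(x,s)=\sqrt{\lip(f)(x)^2+c^2}.
\end{equation}
The inequality $\le$ is Cauchy--Schwarz. For the converse, put $\ell:=\lip(f)(x)$. If $\ell=0$, vary only $s$. Otherwise choose $y_k\to x$ with $(f(y_k)-f(x))/\sd(x,y_k)\to\pm\ell$, and compute the difference quotients of $G$ at the points $(y_k,s\pm c\,\sd(x,y_k)/\ell)$.

The next proposition needs no curvature assumption. Its first part uses the test functions of \cite[Proposition 2.3]{Cuc}. Its second part uses the vertical averaging of \cite[Chapter 14]{Giu} and \cite[Proposition 2.9]{Cuc}, combined with a small vertical shift. We write $u^N:=\max\{-N,\min\{u,N\}\}$, and $V\subset\subset E$ means that the closure of $V$ is a compact subset of $E$.

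\begin{proposition}\label{P:per}
Let $E\subset\X$ be bounded and open, and let $u:E\to\R$ be measurable.
\begin{enumerate}
\item If $u\in\sL^1(E)$, then $\sP(\Hyp(u),E\times\R)\le\tilde\A(u,E)$.
\item If $V\subset\subset E$ is open, then $\liminf_{N\to\infty}\tilde\A(u^N,V)\le\sP(\Hyp(u),E\times\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_n\in\Lip_{loc}(E)$ converge to $u$ in $\sL^1(E)$. Take smooth non-decreasing functions $\zeta_n$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/n,\infty)$, and put $F_n(x,s):=\zeta_n(f_n(x)-s)$. By the chain rule and \eqref{E:pyth},
\[
\int_\R\lip(F_n)(x,s)\,ds\le\varphi(\lip(f_n)(x)).
\]
Moreover, $\int_\R|F_n-1_{\Hyp(u)}|(x,s)\,ds\le|f_n(x)-u(x)|+1/n$. Integrating both inequalities over $E$ proves the first assertion.

For the second one, let $F\in\Lip_{loc}(E\times\R)$ and $N>0$. For $x\in V$ set
\[
w(x):=\int_{-N}^NF(x,s)\,ds-N,\qquad\theta(x):=F(x,-N)-F(x,N).
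\]
The function $F$ is Lipschitz on $V\times[-N-1,N+1]$. Hence $w\in\Lip(V)$ and, as $(y,\tau)\to(x,0)$,
\[
\int_{-N}^N\big(F(y,s-\tau)-F(x,s)\big)\,ds=w(y)-w(x)+\theta(x)\tau+o(|\tau|).
\]
Take absolute values, divide by $\sqrt{\sd(x,y)^2+\tau^2}$ and pass to the upper limit. The reverse Fatou lemma and \eqref{E:pyth} give
\[
\sqrt{\lip(w)(x)^2+\theta(x)^2}\le\int_{-N}^N\lip(F)(x,s)\,ds.
\]
By the triangle inequality in $\R^2$, it follows that
\begin{equation}\label{E:avg}
\int_V\varphi(\lip(w))\,d\m\le\int_{E\times\R}\lip(F)\,d\m\,ds+\int_V|1-\theta|\,d\m.
\end{equation}
Now let $F_n$ be a sequence realizing $\sP(\Hyp(u),E\times\R)$. Along a subsequence, $F_n(\cdot,s)\to1_{\{u\ge s\}}$ in $\sL^1(V)$ for almost every $s$. Thus, for almost every $N$, the corresponding functions satisfy $w_n\to u^N$ and $\theta_n\to1_{\{-N\le u<N\}}$ in $\sL^1(V)$. For such $N$, \eqref{E:avg} yields
\[
\tilde\A(u^N,V)\le\sP(\Hyp(u),E\times\R)+\m(V\cap\{|u|\ge N\}).
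\]
The last term tends to $0$ as $N\to\infty$.
\end{proof}

For the last assertion of Theorem \ref{T2} we need, as in \cite{Cuc}, the local Poincar\'e inequality. By \cite[Theorem 1.2]{Raj}, on an $\RCD(K,\infty)$ space every $f\in\Lip(\X)$ satisfies
\begin{equation}\label{E:PI}
\int_{B_r(x)}|f-f_{B_r(x)}|\,d\m\le8re^{|K|r^2/3}\int_{B_{2r}(x)}\lip(f)\,d\m,
\end{equation}
where $f_{B_r(x)}$ is the mean of $f$ on $B_r(x)$.

\begin{customthm}{2}
Let $\Omega$ be a bounded open subset of a proper $\RCD(K,\infty)$ space. A function $u\in\sL^1(\Omega)$ belongs to $\BV(\Omega)$ exactly when $\sP(\Hyp(u),\Omega\times\R)$ is finite, and then
\[
\sP(\Hyp(u),E\times\R)=\A(u,E)\qquad\text{for all Borel sets }E\subset\Omega.
\]
If $u:B_{2r}(x)\to\R$ is only measurable and $\sP(\Hyp(u),B_{2r}(x)\times\R)$ is finite, then $u\in\BV(B_r(x))$, so the formula applies with $\Omega=B_r(x)$.
\end{customthm}

\begin{proof}
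Let $u\in\sL^1(\Omega)$ and let $V\subset\subset E\subset\Omega$ be open sets. Proposition \ref{P:per} and the lower semicontinuity of $\tilde\A$ give
\[
|Du|(V)\le\tilde\A(u,V)\le\sP(\Hyp(u),E\times\R)\le\tilde\A(u,E).
\]
If the perimeter in $\Omega\times\R$ is finite, taking $E=\Omega$ and letting $V\uparrow\Omega$ shows that $u\in\BV(\Omega)$. Conversely, if $u\in\BV(\Omega)$, we can replace $\tilde\A$ by $\A$ thanks to Theorem \ref{T3}. Letting $V\uparrow E$ then gives $\sP(\Hyp(u),E\times\R)=\A(u,E)<+\infty$ for every open $E\subset\Omega$. Finite Borel measures that agree on open sets coincide, so the formula holds for Borel sets.

For the last assertion it is now enough to show that $u\in\sL^1(B_r(x))$. Fix $r'<r$ and put $B:=B_{r'}(x)$ and $V:=B_{r+r'}(x)$. Every $f\in\Lip_{loc}(V)$ agrees on $B_{2r'}(x)$ with a function in $\Lip(\X)$. Applying \eqref{E:PI} on $B$ to sequences approximating $u^N$ in $V$, we get
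\[
\int_B\int_B|u^N(y)-u^N(z)|\,d\m(y)\,d\m(z)\le C\,\tilde\A(u^N,V),\qquad C:=16re^{|K|r^2/3}\m(B_r(x)).
\]
Let $N\to\infty$ and then $r'\uparrow r$. Fatou's lemma and Proposition \ref{P:per} give
\[
\int_{B_r(x)}\int_{B_r(x)}|u(y)-u(z)|\,d\m(y)\,d\m(z)\le C\,\sP(\Hyp(u),B_{2r}(x)\times\R)<+\infty.
\]
By Fubini's theorem, $u-u(z)\in\sL^1(B_r(x))$ for some $z$, and hence $u\in\sL^1(B_r(x))$.
\end{proof}

\end{document}
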